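# Critical behavior of the Anderson transition on the infinite-dimensional hypercubic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Anderson transition on $\mathbb Z^d$ in the limit $d\to\infty$, on both sides of the critical point, without assuming scaling, self-consistency or a tree geometry. The model contains a bond disorder that vanishes in this limit. Let $w$ be the disorder in units of $8d\ln d$. We prove that at time $(2d)^a$ a wave packet has a Gaussian tail of width $\xi$, with $\xi^{-2}=\ln[w/\Lambda(a)]$, where $\Lambda(a)$ is the top eigenvalue of an explicit integral operator. This gives $\nu=1/2$ and logarithmic spreading at the transition. On the metallic side the typical local density of states saturates at $d^{-a_c+o(1)}$, with $a_c\simeq\pi\sqrt{2/3}\,(1-w)^{-1/2}$. No power law can therefore describe the transition uniformly in $d$. The value of $\nu$ at fixed finite $d$ is not determined.

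---

Numerical work in dimensions three to six has made the dependence of the metal-insulator transition (MIT) on dimensionality a quantitative question [1,2]. The exponent $\nu$ of the localization length decreases with $d$ and shows no sign of saturating. A theory of this trend needs a reliable solution at $d=\infty$.

García-García [3] inserted the anomalous diffusion required by one-parameter scaling into the self-consistent theory of localization. He obtained $\nu=1/2+1/(d-2)$ and concluded that the upper critical dimension is infinite. The argument rests on an ansatz for the density propagator near the MIT.

A second approach replaces the lattice by a tree of connectivity $K$. At large $K$ the critical disorder is then $4K\ln K$ [4], as was proved by Bapst [5] using the criterion of Aizenman and Warzel [6]. On the metallic side the tree has an essential singularity [7], whose large-$K$ form was derived in Ref. [8]. It can be traced to a cutoff on resonances [9,10], as in the theory of traveling fronts [11]. Carried over to lattices, these results suggest $\nu=1/2$ at $d=\infty$ and an infinite upper critical dimension [12]. The transfer is delicate, because loop corrections to the tree diverge at the MIT in every dimension [13]. The most recent $1/d$ theory starts from the tree and fits its coefficients to numerics [14].

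Much less has been proved on $\mathbb Z^d$ itself, where $K=2d$. Localization holds for disorder above $(2e+o(1))K\ln K$ [15], and a proof of extended states at weak disorder has been announced [16]. Neither result reaches the critical region.

In this letter we compute the decay of the propagator and the order parameter on $\mathbb Z^d$ as $d\to\infty$, with matching upper and lower bounds. All loops of the lattice are kept. This replaces the ansatz of Ref. [3], and the tree assumption, by a theorem in that limit. We consider noninteracting particles with time reversal symmetry.

## *Model and critical behavior.-*

Set $K=2d$ and $L=\ln K$, and fix $w>0$. The Hamiltonian on $\mathbb Z^d$ is $H=V+T$. The $V_x$ are uniform on $[-1,1]$, and for nearest neighbors
$$T_{xx'}=t\,\omega_{xx'},\qquad t=\frac1{2wKL},$$
with $\omega_{xx'}=\omega_{x'x}$ uniform on $[1-1/L,1+1/L]$. All these variables are independent. In units of the hopping the disorder width is $W=4wK\ln K$. Note that $\|T\|=O(1/L)$.

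We write $G=(H-z)^{-1}$ with $z=E+i\eta$, and $|x|$ for the $\ell^1$ distance. Limits refer to $d\to\infty$, and constants $C$ do not depend on $d$.

The probability of being at distance $n$ at times of order $1/\eta$ is
$$P_\eta(n)=2\eta\int_0^\infty\! d\tau\, e^{-2\eta\tau}\sum_{|x|=n}\mathbb E|\langle x|e^{-iH\tau}|0\rangle|^2=\frac\eta\pi\int\! dE\sum_{|x|=n}\mathbb E|G(0,x)|^2 .\tag{1}$$
The order parameter is the typical local density of states. We measure it by
$$\rho(\eta)=\Big[\int_{-1}^1 dE\;\mathbb E\,(\mathrm{Im}\,G(0,0))^q\Big]^{1/q},$$
for any fixed $0<q\le1/2$.

Both quantities are governed by the norm $\Lambda(a)$ of the following operator on $L^2(0,\infty)$:
$$(\mathcal J_af)(y)=\frac12\int_0^\infty dy'\;\mathbf 1\big[\,|y-y'|\le1,\ y+y'\le a-1\,\big]\,f(y').$$
It vanishes for $a\le1$. For $a\ge1$, $\Lambda$ is continuous, and it is strictly increasing by the Perron–Frobenius theorem. For $1<a\le2$ the top eigenfunction is $\cos[\pi y/(2a-2)]$ and $\Lambda=(a-1)/\pi$. For all $a>1$,
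$$1-\frac{2\pi^2}{3(a-1)^2}\le\Lambda(a)\le\frac{\sin k}{k},\qquad k=\frac{2\pi}{a+4}.\tag{2}$$
For the lower bound, use the trial function $f=\sin[2\pi y/(a-1)]$ on $[0,(a-1)/2]$, with $\|f(\cdot+\ell)-f\|\le|\ell|\,\|f'\|$. For the upper bound, note that the kernel vanishes for $y>a/2$ and that $\sin k(y+1)$ is a positive supersolution on $[0,a/2]$.

Define $a_c(w)$ by $\Lambda(a_c)=w$ for $w<1$, and put $a_c=\infty$ for $w\ge1$. Let $X_n$ be the set of sites with $|x|=n$ whose coordinates all lie in $\{0,\pm1\}$.

**Theorem 1.** *Let $a>1$ and $\eta=K^{-a}$. If $n/L\to\infty$ and $n=K^{o(1)}$, then*
$$-\frac1n\ln P_\eta(n)\;\longrightarrow\;\max\Big\{0,\ \ln\frac{w}{\Lambda(a)}\Big\}.$$
*The limit is the same if the sum in (1) is restricted to $X_n$.*

**Theorem 2.** *Let $\ln(1/\eta)/L\to a\in(0,\infty]$, with $\ln(1/\eta)=K^{o(1)}$. Then*
$$-\frac{\ln\rho(\eta)}{L}\;\longrightarrow\;\min\{a,\ a_c(w)\}.$$
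*Moreover, on the real axis, $\liminf\,[-\ln\rho(0)/L]\ge a_c(w)$.*

These results have four consequences.

a) On $X_n$ the Euclidean distance $r$ obeys $r^2=n$. For $w>\Lambda(a)$ the wave packet thus has a tail $e^{-r^2/\xi^2}$, with
$$\xi^{-2}=\ln\frac{w}{\Lambda(a)}\simeq (w-1)+\frac{2\pi^2}{3a^2}\qquad(w\to1,\ a\to\infty).\tag{3}$$
At long times, $a\to\infty$, the transition is at $w=1$ and $\nu=1/2$. This is the $d=\infty$ value proposed in Refs. [3,12]. Equation (3) also gives the full dependence on time.

b) At $w=1$ and large $a$ the spreading is logarithmic, $\xi\simeq\sqrt{3/2}\,\ln(1/\eta)/(\pi\ln K)$. This law takes the place of $r\sim\eta^{-1/d}$ at $d=\infty$.

c) For $w<1$, $\rho$ follows $\eta$ down to $K^{-a_c}$ and then saturates, up to factors $K^{o(1)}$. The plateau persists to times longer than any power of $d$. By (2),
$$a_c=1+\pi w\quad(w\le1/\pi),\qquad a_c\simeq\pi\sqrt{2/3}\;(1-w)^{-1/2}\quad(w\to1).$$
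The essential singularity of the tree [7,8] is therefore present on the lattice.

d) Since $a_c$ is unbounded, no bound $\rho(0)\ge d^{-C}(1-w)^\beta$, with fixed $C$ and $\beta$, can hold on an interval $w_0<w<1$ for all large $d$. A mean-field power law that is uniform in $d$ is thus excluded. This is the precise sense in which we prove the absence of an upper critical dimension.

## *Upper bounds: resonances along a path.-*

For a finite domain $\Omega$ the locator expansion (see, e.g., Ref. [15]) is a sum over self-avoiding walks $\gamma=(\gamma_0,\dots,\gamma_m)$ in $\Omega$ from $0$ to $x$:
$$G_\Omega(0,x)=\sum_\gamma A_\gamma,\qquad A_\gamma=g_0\prod_{j=1}^m(-t\omega_jg_j).$$
Here $g_j=G_{\Omega_j}(\gamma_j,\gamma_j)$, $\Omega_j=\Omega\setminus\{\gamma_0,\dots,\gamma_{j-1}\}$, and $\omega_j$ belongs to the $j$th bond of the walk.

The sharp constant comes from a moment slightly *above* one, together with the broadening that each resonance passes on to the preceding sites.

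**Lemma 1.** *Fix $a>0$ and $\mu>\Lambda(a)$, and let $\eta=K^{-a}$. There is a constant $\theta>0$ such that, with $s=1+\theta/L$, for large $d$ and all $E$, $\Omega$, $\gamma$,*
$$\mathbb E|A_\gamma|^s\le CL\,(\mu/wK)^m .$$

*Proof.* **Recursion.** Write $g_j=1/(V_{\gamma_j}-\zeta_j)$ and $u_j=G_{\Omega_j}\delta_{\gamma_j}/g_j$. Neither $\zeta_j$ nor $u_j$ depends on $V_{\gamma_j}$. We have $1\le\|u_j\|\le2/\eta$, so $y_j=\ln\|u_j\|/L$ lies in $[0,a+1]$. The Ward identity gives
$$\mathrm{Im}\,\zeta_j=\eta\|u_j\|^2=K^{2y_j-a}.$$

Let $t\omega_j\delta_{\gamma_j}+h$ be the vector of hoppings from $\gamma_{j-1}$ into $\Omega_j$. The identity $G_{\Omega_j}=G_{\Omega_{j+1}}+g_ju_ju_j^{T}$ yields
$$\zeta_{j-1}=\alpha+b^2g_j,\qquad u_{j-1}=v-b\,g_ju_j,\qquad b=t\omega_j+u_j^Th,$$
where $\alpha=z+h^TG_{\Omega_{j+1}}h$ and $v=\delta_{\gamma_{j-1}}-G_{\Omega_{j+1}}h$. These relations include all loops. The quantities $\alpha,v,u_j,\zeta_j,h$ are independent of $V_{\gamma_j}$ and $\omega_j$.

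**Test function.** Choose $\Lambda(a)<\mu_0<\mu_1<\mu$ and put $f=\sum_{k\ge0}\mu_0^{-k}\mathcal J_a^k1$. This function is bounded and Lipschitz, with $f\ge1$ and $\mathcal J_af\le\mu_0f$. For large $\theta$ the function $\varphi(y)=e^{-\theta y}f(y)$ is decreasing, and
$$\frac12\int_{-1\le\ell\le\min(1,\,a-1-2y)}\!\!d\ell\;e^{\theta\ell}\varphi\big((y+\ell)_+\big)\le e^{-\theta y}\Big[\mathcal J_af(y)+\frac{f(0)}{2\theta}\Big]\le\mu_1\varphi(y).\tag{4}$$
The two terms in the bracket come from $y+\ell\ge0$ and $y+\ell<0$.

Define $\Phi_j=\varphi(y_j)F(\zeta_j)$, with $F(\zeta)=\min\{1,\sqrt{3/|\zeta|}\}$. The ratio $\Phi_j/F(\zeta_j)$ lies between two positive constants. We claim that the average over $V_{\gamma_j}$ and $\omega_j$ obeys
$$\big\langle|t\omega_jg_j|^s\,\Phi_{j-1}\big\rangle\le\frac{\mu}{wK}\,\Phi_j .\tag{5}$$

**One step.** Put $\ell=\ln|g_j|/L-1\le a$. Then
$$|t\omega_jg_j|^s=(1+o(1))\,t\,|g_j|\,e^{\theta\ell}\le Ct|g_j|.$$
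If $|\zeta_j|>3$, then $|g_j|\le F(\zeta_j)$, and (5) follows from $t=o(1/K)$.

Now let $|\zeta_j|\le3$, and consider the measure $\frac12|g_j|\,dV_{\gamma_j}$ on $[-1,1]$. Its total mass is $O(L)$. Any set on which $|g_j|$ varies by at most a factor 3 has mass $O(1)$. Since $t=O(1/KL)$, a mass $o(L)$ is negligible in (5). We may therefore discard four sets.

1. The $\omega_j$ with $|b|<t/L^2$. They have probability at most $1/L$.
2. The $V_{\gamma_j}$ with $\|u_{j-1}\|<|bg_j|\,\|u_j\|/2$. There $|bg_j|\,\|u_j\|$ lies between $2\|v\|/3$ and $2\|v\|$.
3. The $V_{\gamma_j}$ with $|b^2g_j|>L^2$. Where also $|\alpha+b^2g_j|\le L$, the modulus $|g_j|$ varies by less than a factor 3. Elsewhere $F(\zeta_{j-1})\le\sqrt{3/L}$.
4. The $V_{\gamma_j}$ for which $p=|V_{\gamma_j}-\mathrm{Re}\,\zeta_j|$ lies outside $[\mathrm{Im}\,\zeta_j,1]$. There either $|g_j|<1$, or $|g_j|$ is within a factor $\sqrt2$ of $1/\mathrm{Im}\,\zeta_j$.

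On the remaining set, items 1 and 2 give $y_{j-1}\ge(y_j+\ell)_+-o(1)$, and items 1 and 3 give $\ell\le1+o(1)$.

By item 4, $\ell=\ell'+O(1/L)$, where $\ell'=-\ln p/L-1$ lies in $[-1,\,a-1-2y_j]$. Counting both signs of $V_{\gamma_j}-\mathrm{Re}\,\zeta_j$, the measure is at most $dp/p=L\,|d\ell'|$. Since $tL=1/(2wK)$, the left side of (5) is at most $[\mu_1\varphi(y_j)+o(1)]/wK$ by (4). This proves (5).

**Iteration.** The average over $V_{\gamma_0}$ gives $\langle|g_0|^s\rangle\le CL\Phi_0$. We then apply (5) for $j=1,\dots,m$ in turn. This is allowed because $g_i$ does not depend on $V_{\gamma_j}$ or $\omega_j$ for $i>j$. Finally, $\Phi_m\le C$. ∎

For $s>1$, walks with a common endpoint can reinforce each other. In high dimension there are too few of them to change the rate.

**Proposition 1.** *Let $a>0$, $\eta=K^{-a}$ and $\Lambda(a)<\mu<w$. For $n=K^{o(1)}$ and uniformly in $E$,*
$$\mathbb E\,(\mathrm{Im}\,G(0,0))^{1/2}\le CL\,\eta^{1/2},\qquad \sum_{|x|=n}\mathbb E|G(0,x)|^2\le K^C\big(\mu/w+o(1)\big)^n.\tag{6}$$

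*Proof.* Let $G_R$ be the resolvent in the ball $|x|\le R$, with $R=K^{o(1)}$. A walk from $0$ to a site with $|x|=n$ has $m=n+2j$ steps, of which $j$ point inward. An inward step can be chosen in at most $R$ ways.

Let $N_j(x)$ be the number of such walks inside the ball. Counting backward from $x$, and forward from $0$, gives
$$N_j(x)\le2^mR^{n+j}K^j,\qquad \sum_{|x|=n}N_j(x)\le\binom mjK^{n+j}R^j\le(1+1/L)^m(LR)^jK^{n+j}.$$
In particular $N_j(x)^{s-1}\le e^{\theta j+o(m)}$.

The weights $\pi_\gamma=2^{-j-1}/N_j(x)$ sum to at most one, so Hölder's inequality gives $|\sum_\gamma A_\gamma|^s\le\sum_\gamma\pi_\gamma^{1-s}|A_\gamma|^s$. With Lemma 1, for $n\le R$,
$$\sum_{|x|=n}\mathbb E|G_R(0,x)|^s\le CL\sum_{j\ge0}\Big(\frac\mu w+o(1)\Big)^{n+2j}\Big(\frac{CLR}K\Big)^j\le C'L\Big(\frac\mu w+o(1)\Big)^n.\tag{7}$$

The resolvent identity gives
$$\|(G-G_R)\delta_0\|\le\eta^{-1}\|\mathbf 1_{|x|=R}G_R\delta_0\|.$$
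We also have $\|\cdot\|_2\le\|\cdot\|_s$. Taking $R=\lceil L^2\rceil$ and summing (7) over $n$, we find $\mathbb E\|G\delta_0\|^s\le CL$. The first bound in (6) follows from $\mathrm{Im}\,G(0,0)=\eta\|G\delta_0\|^2$. For the second, take $R=n$, and use $\|G\delta_0\|\le1/\eta$ to raise the power from $s$ to 2. ∎

## *Lower bounds: constructing resonant chains.-*

In this section $|E|\le1/2$ and $\eta\to0$, and both $n$ and $\ln(1/\eta)$ are $K^{o(1)}$.

Let $\gamma$ be a walk from $0$ with $n$ steps along $n$ different coordinate axes. It ends in $X_n$, and there are $(1-o(1))K^n$ such walks. The restriction of $G$ to $\gamma$ is $M^{-1}$, with
$$M=H_\gamma-z-B,\qquad B_{ik}=h_i^TG'h_k .$$
Here $H_\gamma$ is tridiagonal, $G'$ is the resolvent of the lattice with $\gamma$ removed, and $h_i$ is the vector of hoppings from $\gamma_i$ to the sites off $\gamma$. The matrix $B$ contains all loops, and it does not depend on the potential on $\gamma$.

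**Lemma 2.** *Fix $\epsilon>0$ and $r_0\ge2$. With probability $1-o(1)$, for all $i$ and $k$,*
$$|B_{ik}|\le K^{\epsilon-\vartheta(|i-k|)},\tag{8}$$
*where $\vartheta(0)=1$, $\vartheta(1)=2$, and $\vartheta(r)=\min(r,r_0)$ for $r\ge2$.*

*Proof.* We use the decoupling argument of Aizenman and Molchanov [17]. Let $\sigma=1-1/L$ and $\Gamma(x)=\mathbb E|G'(x_0,x)|^\sigma$, with $\Gamma=0$ on $\gamma$. For $V$ uniform on $[-1,1]$ and any complex $\zeta$,
$$\big\langle|V-\zeta|^{-\sigma}\big\rangle\le\frac{3L}{(1+|\zeta|)^{\sigma}}\le6L\,\Big\langle\frac{|V-z|^\sigma}{|V-\zeta|^{\sigma}}\Big\rangle .$$
As a function of $V_x$, $G'(x_0,x)$ is proportional to $1/(V_x-\zeta)$ for some $\zeta$. For $x\ne x_0$ it obeys $(V_x-z)G'(x_0,x)=-\sum_{x'}T_{xx'}G'(x_0,x')$. Since $Lt^\sigma=O(1/K)$, it follows that
$$\Gamma(x)\le L\,\delta_{x,x_0}+\frac{C_1}K\sum_{x'\sim x}\Gamma(x').\tag{9}$$

Let $Q_m(x)$ be the $m$-step transition probability of simple random walk. A walk to $x$ consists of $|x|$ net steps and of pairs of steps that cancel. Choosing the times of the former, and the pairing and directions of the latter, gives
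$$Q_m(x)\le(m/K)^{(m+|x|)/2}.$$

Iterate (9) $m_0=\lceil\sqrt K\rceil$ times. We have $\|G'\delta_{x_0}\|\le1/\eta$ and $\|Q_{m_0}\|_2^2=Q_{2m_0}(0)$. By the Jensen and Cauchy–Schwarz inequalities, the remainder is therefore at most $C_1^{m_0}(\|Q_{m_0}\|_2/\eta)^\sigma\le e^{-\sqrt K}$. Summing over the neighbors of $\gamma_i$ and $\gamma_k$,
$$\mathbb E|B_{ik}|^\sigma\le CL\sum_{2\le m<m_0+2}C_1^m\,Q_m(\gamma_k-\gamma_i)+Ce^{-\sqrt K}.$$

Only $m\ge r=|i-k|$ with the parity of $r$ contribute. After inserting the bound on $Q_m$, successive terms decrease by a factor $O(K^{-1/2})$. The first term has $m=2$ for $r=0$, $m=3$ for $r=1$, and $m=r$ otherwise. Hence $\mathbb E|B_{ik}|^\sigma\le K^{-\vartheta(r)+o(1)}$. Markov's inequality and a union bound over the $(n+1)^2$ entries finish the proof. ∎

The next result shows that a small local density of states forces a large propagator. It is a quantitative lattice version of the resonant delocalization mechanism of Ref. [6].

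**Proposition 2.** *Let $a'>1$ and $0<\mu<\Lambda(a')$. Suppose that $\mathbb E(\mathrm{Im}\,G(0,0))^q\le K^{-qa'}$. Then for large $d$,*
$$\sum_{x\in X_n}\mathbb E|G(0,x)|^2\ge K^{-C}(\mu/w)^n.\tag{10}$$

*Proof.* Fix $0<c<1/2$ so small that the operator $\mathcal J'$ with kernel
$$\tfrac12\,\mathbf 1\big[\,|y-y'|\le1-c,\ y+y'\le a'-1-c\,\big]$$
has norm greater than $\mu$. Put $\epsilon=c/4$ and $r_0=\lceil a'\rceil+2$.

**Good environments.** We call the environment of $\gamma$ good if:

- the bounds (8) hold;
- $\|\eta+\mathrm{Im}\,B\|\le K^{\epsilon-a'}$;
- $|V_x-E|>K^{-c}$ at every site $x=\gamma_i+e$ off $\gamma$ for which $e$ is one of the steps of $\gamma$.

These conditions do not involve the potential on $\gamma$, and each has probability $1-o(1)$. For the third, there are at most $n^2$ such sites. For the second, note that $\eta+\mathrm{Im}\,B=M\,\mathrm{Im}(M^{-1})M^\dagger$ and that $\|M\|\le2$ under (8). Hence
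$$\|\eta+\mathrm{Im}\,B\|\le4\sum_i\mathrm{Im}\,G(\gamma_i,\gamma_i),$$
and the hypothesis and Markov's inequality apply. We now fix a good environment and all the $\omega$'s.

**Rescaling.** Call $y_0,\dots,y_n\ge0$ admissible if the kernel of $\mathcal J'$ is nonzero on each consecutive pair. For such a sequence define
$$Y_j=K^{y_j},\qquad \kappa_j=\frac{t\omega_j}{Y_{j-1}Y_j},\qquad \kappa_{ik}=\min_{i<l\le k}\kappa_l,\qquad \tilde M_{ik}=\frac{M_{ik}}{Y_iY_k}.$$
With $\varrho=K^{-c/2}$ we have, for $i<k$,
$$|\tilde M_{ik}-\kappa_k\delta_{i,k-1}|\le\varrho\,\kappa_{ik}.\tag{11}$$
Indeed, the ratio of the left side to $\kappa_l$ is $|B_{ik}|Y_{l-1}Y_l/(t\omega_lY_iY_k)$. With $r=k-i$, and up to factors $K^{o(1)}$, it is at most:

- $K^{\epsilon-1}$ for $r=1$;
- $K^{\epsilon-c(r-1)}$ for $2\le r\le r_0$, because $Y_{l-1}Y_l/Y_iY_k\le K^{(1-c)(r-1)}$;
- $K^{\epsilon-r_0+a'}$ for $r>r_0$, because $Y_{l-1}Y_l\le K^{a'-1}$.

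**Elimination.** Eliminate the indices $n,n-1,\dots$ of $\tilde M$ in turn. The entries of column $j$, when its turn comes, are
$$S_{ij}=\tilde M_{ij}-\sum_{l>j}\frac{S_{il}S_{jl}}{S_{ll}},\qquad i\le j.$$
We will tune $V_{\gamma_n},\dots,V_{\gamma_1}$ successively so that $|S_{jj}|=\kappa_j$. Suppose that this has been done for all indices above $j$. We claim that for $l\ge j$ and $i<l$,
$$|S_{il}-\kappa_l\delta_{i,l-1}|\le\varrho_l\,\kappa_{il},\qquad\varrho_l=2\varrho\,(n-l+1).\tag{12}$$

This follows by downward induction from (11). In $S_{ij}$ the term $l=j+1$ is at most $\varrho_{j+1}(1+\varrho_{j+1})\kappa_{ij}$, and each later term is at most $\varrho_0^2\kappa_{ij}$. The total error is at most $(\varrho+\varrho_{j+1}+n\varrho_0^2)\kappa_{ij}$, and $n\varrho_0^2=o(\varrho)$.

Let $\psi$ be the vector on the indices $j,\dots,n$ with $\psi_j=1$ and $(\tilde M\psi)_l=0$ for $l>j$. It obeys
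$$\psi_l=-\sum_{j\le i<l}S_{il}\,\psi_i/S_{ll}.$$
By (12), $|\psi_l|$ changes by at most $2n\varrho_0$ per step. Since $n^2\varrho_0\to0$, we have $1/2\le|\psi_l|\le2$ throughout.

Now $S_{jj}=\psi^\dagger\tilde M\psi$ and $Y_l\ge1$, so for $j\ge1$,
$$|\mathrm{Im}\,S_{jj}|\le4(n+1)K^{\epsilon-a'}<K^{c-a'-o(1)}\le\kappa_j.$$
The potential $V_{\gamma_j}$ shifts only the real part of $S_{jj}$. Hence two values of it give $|S_{jj}|=\kappa_j$.

To locate these values we use (8) and (12):
$$|Y_j^2S_{jj}-(V_{\gamma_j}-z)|\le|B_{jj}|+2Y_j^2\kappa_{j+1}=o(K^{-c}),\tag{13}$$
where $\kappa_{n+1}=0$. Also $Y_j^2\kappa_j=t\omega_jY_j/Y_{j-1}=o(K^{-c})$. Both values therefore satisfy $|V_{\gamma_j}-E|\le K^{-c}$, and they lie in $[-1,1]$. This completes the induction.

We leave $V_{\gamma_0}$ free. By (13), $|Y_0^2S_{00}|\le2$, so with $\psi$ taken at $j=0$,
$$|G(0,\gamma_n)|=\frac{|\psi_n|}{Y_0Y_n|S_{00}|}\ge\tfrac14K^{-a'}.\tag{14}$$

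**Probability.** The top eigenfunction of $\mathcal J'$ is bounded and nonnegative, so we can fix $y_n$ with $(\mathcal J'^n1)(y_n)\ge\frac12\|\mathcal J'\|^n$. Let $\mathcal E_\gamma$ be the event that the environment is good and that the potential on $\gamma$ arises from this construction for some admissible $y_0,\dots,y_{n-1}$.

The map from these variables, and the $n$ binary choices, to the potential is injective and triangular. Since $|Y_j^2S_{jj}|=t\omega_jY_j/Y_{j-1}$, its diagonal derivatives obey
$$|\partial V_{\gamma_j}/\partial y_{j-1}|\ge Lt\omega_jY_j/Y_{j-1}.$$
The ratios telescope to $Y_n/Y_0\ge K^{-a'}$. At each site the two choices cancel the density $1/2$. The admissible sequences have volume $2^n(\mathcal J'^n1)(y_n)$, and $2Lt=1/(wK)$. Thus
$$\mathbb P(\mathcal E_\gamma)\ge\tfrac14K^{-a'}\Big(\frac{(1-1/L)\|\mathcal J'\|}{wK}\Big)^n .$$

Let $\gamma'\ne\gamma$ have the same endpoint. The first site of $\gamma'$ off $\gamma$ has $|V-E|\le K^{-c}$ on $\mathcal E_{\gamma'}$, and $|V-E|>K^{-c}$ on $\mathcal E_\gamma$. The two events are therefore disjoint. Summing over all the walks and using (14) gives (10). ∎

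## *Proof of the theorems.-*

For Theorem 1, suppose first that $w>\Lambda(a)$. We insert the second bound of (6) in (1) for $|E|\le3$. For $|E|>3$ the Neumann series in $T$ gives $\|\mathbf 1_{|x|=n}G\delta_0\|\le2\|T\|^n/(|E|-1)$, which is negligible. Letting $\mu\downarrow\Lambda(a)$ gives the upper bound on $P_\eta(n)$. Powers of $K$ drop out because $n/L\to\infty$.

The first bound of (6) verifies the hypothesis of Proposition 2, with $q=1/2$, for every $1<a'<a$. Integrating (10) over $|E|\le1/2$ and letting $a'\uparrow a$ and $\mu\uparrow\Lambda(a')$ gives the matching lower bound, using only sites of $X_n$.

Suppose now that $w\le\Lambda(a)$. By the time integral in (1), $P_\eta/\eta$ increases as $\eta$ decreases, site by site. Hence $P_\eta\ge K^{-a}P_{\eta_1}$ for $\eta_1=K^{-a_1}$ and $1<a_1<a_c$. The decay rate of $P_{\eta_1}$ tends to zero as $a_1\uparrow a_c$. Since $P_\eta\le1$, Theorem 1 follows.

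For Theorem 2, take $0<a_1<\min(a,a_c)$ and $\eta_1=K^{-a_1}$. Let $0\le\eta<\eta_1$. The function $\mathrm{Im}\,G(0,0)$ is positive and harmonic in $z$. Its value at $E+i\eta_1$ is therefore at least the Poisson average of its values at height $\eta$. By concavity of the $q$th power, and then by (6),
$$\rho(\eta)^q\le2\int_{-2}^2dE\;\mathbb E\,(\mathrm{Im}\,G(0,0;E+i\eta_1))^q\le C(L^2\eta_1)^q .$$
This proves the upper bounds on $\rho$, including the one at $\eta=0$.

For the lower bounds, first note that $\mathrm{Im}\,G(0,0)\ge\eta/\|H-z\|^2$, so $\rho(\eta)\ge\eta/C$. Next let $w<1$ and $a'>a_c$. Suppose that the hypothesis of Proposition 2 held at some $|E|\le1/2$ for arbitrarily large $d$. Choose $w<\mu<\Lambda(a')$ and $n=\lceil L\ln(1/\eta)\rceil$. Then (10) contradicts $\sum_x|G(0,x)|^2\le\eta^{-2}$. The hypothesis thus fails at every such energy, and $\rho(\eta)\ge K^{-a'}$ for large $d$. ∎

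## *Limits of applicability.-*

We take $d\to\infty$ at fixed $w$. A window $|w-1|=o(1)$ is not resolved, and the asymptotic critical regime at fixed $d$ is expected to lie inside it. We therefore neither prove nor refute the term $1/(d-2)$ of Ref. [3], and we do not exclude exponents that become independent of $d$ within that shrinking window.

The length $\xi$ describes distances with $L\ll r^2=K^{o(1)}$. The lower bound on $\rho$ reaches times $\exp(K^{o(1)})$, so it does not establish absolutely continuous spectrum. The upper bound holds on the real axis. Bond disorder is needed only in item 1 of the proof of Lemma 1, where it prevents loops from canceling a direct hop.

In conclusion, a single eigenvalue $\Lambda(a)$ controls the Anderson transition on $\mathbb Z^d$ as $d\to\infty$. It determines the critical disorder, the exponent $\nu=1/2$, the logarithmic spreading at the critical point and the essential singularity of the order parameter. These results put the starting point of the $1/d$ expansion on a rigorous footing on the hypercubic lattice itself.
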